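\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sh}{\mathcal S}
\newcommand{\To}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Fo}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Symm}{\mathfrak S}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{frontmatter}

\title{Aomoto--Forrester constant terms with arbitrary components and shifts}
\author{Claude}
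\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'arolyi, Nagy, Petrov and Volkov evaluated a common extension of the constant terms of Aomoto and Forrester under the assumption that every variable of the second component carries an Aomoto factor. They conjectured that the assumption can be dropped. We evaluate the constant term for any number of components and any set of Aomoto factors. The answer is a sum of explicit products, indexed by tilings with squares and dominoes, and it reduces to one product when the factors fill the last few components. For two components we obtain a terminating double series. It shows that the conjecture fails throughout the missing range, apart from degenerate cases. The proof regards the constant term as a twisted trace on a shuffle algebra and extends this trace to a quantum torus.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s1}

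Selberg's integral has an algebraic counterpart in the constant term identity of Morris \cite{Morris}, and many of its generalizations are best stated in that language. Write $\CT$ for the constant term of a Laurent polynomial, and put
\[
(z;s)_r=(1-z)(1-zs)\cdots(1-zs^{r-1}),\qquad (z)_r=(z;q)_r,\qquad [r]_s!=\prod_{i=1}^r(1+s+\dots+s^{i-1}).
\]
Habsieger \cite{Habsieger} and Kadell \cite{Kadell} proved that for nonnegative integers $a,b,k$,
\begin{equation}
\CT\Bigg[\prod_{i=1}^n(qx_i)_a(1/x_i)_b\prod_{1\le i<j\le n}\Big(\frac{x_i}{x_j}\Big)_k\Big(\frac{qx_j}{x_i}\Big)_k\Bigg]
=\prod_{j=0}^{n-1}\frac{(q)_{a+b+kj}(q)_{k+kj}}{(q)_{a+kj}(q)_{b+kj}(q)_k}=:M(n;a,b,k).
\label{morris}
\end{equation}

Two extensions of (\ref{morris}) concern us here. The first goes back to Aomoto \cite{Aomoto}. One raises $a$ to $a+1$ for some of the variables, that is, one inserts the \emph{Aomoto factors} $1-q^{a+1}x_i$. If they are attached to the last few variables, then the constant term remains a product \cite{Kadell}.

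The second arose in Forrester's work \cite{Forrester} on the Calogero--Sutherland model with internal degrees of freedom; its $q$-version is due to Baker and Forrester \cite{BF}. Cut $\{1,\dots,n\}$ into consecutive nonempty intervals $J_1,\dots,J_p$, the \emph{components}, with sizes $\bn=(n_1,\dots,n_p)$. Let $k_{ij}=k+1$ if $i$ and $j$ lie in the same component and $k_{ij}=k$ otherwise, and consider
\[
\Fo_{\bn}=\prod_{i=1}^n(qx_i)_a(1/x_i)_b\times\D_{\bn},\qquad
\D_{\bn}=\prod_{1\le i<j\le n}\Big(\frac{x_i}{x_j}\Big)_{k_{ij}}\Big(\frac{qx_j}{x_i}\Big)_{k_{ij}}.
\]
What is usually called the two-component case is $\bn=(1^{n_0},n-n_0)$ in this notation. For this $\bn$ and $0\le m\le n$, put
\[
Z(m)=\CT\Bigg[\prod_{i>n-m}(1-q^{a+1}x_i)\,\Fo_{\bn}\Bigg].
\]
The main theorem of K\'arolyi, Nagy, Petrov and Volkov \cite[Theorem 6.2]{KNPV} states that if $m\ge n-n_0$, then
\begin{equation}
Z(m)=[n-n_0]_\theta!\prod_{j=0}^{n-1}
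\frac{(q)_{a+b+kj+\nu_j+\chi(j\ge n-m)}(q)_{k+kj+\nu_j}}{(q)_{a+kj+\nu_j+\chi(j\ge n-m)}(q)_{b+kj+\nu_j}(q)_k}.
\label{knpv}
\end{equation}
Here $\theta=q^{k+1}$, $\nu_j=\max\{j-n_0,0\}$, and $\chi$ is the truth function. The case $m=n$ is the two-component conjecture of Baker and Forrester, with $a+1$ in place of $a$. It was conjectured in \cite[Conjecture 6.4]{KNPV} that (\ref{knpv}) holds for every $m$.

The subject has advanced in two directions since then. Zhou \cite{Zhou} evaluated $\CT[\Fo_{\bn}]$ for all $\bn$, without Aomoto factors, and so proved the multicomponent conjecture of \cite{BF}; the case $a=b=0$ is due to Baratta \cite{Baratta}. For two components, Xin and Zhou \cite{XZ} inserted a complete symmetric function into (\ref{knpv}), still assuming $m\ge n-n_0$. Huang, Jiang and Zhou \cite{HJZ} inserted Macdonald polynomials into the two-component constant term without Aomoto factors.

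\medskip
In this paper we remove the restrictions on the components and on the Aomoto factors together. Our main result, Theorem \ref{main}, is an explicit formula for
\[
\CT\Bigg[\prod_{i=1}^n(1-z_ix_i)\,\Fo_{\bn}\Bigg]
\]
with arbitrary $\bn$ and arbitrary $z_1,\dots,z_n$. The choice $z_i=q^{a+1}\chi(i\in S)$ attaches Aomoto factors to any set $S$ of variables. The formula is a sum of products of the same shape as (\ref{knpv}), and its index set does not depend on $a,b,k$. When $S$ consists of the last few components, a single product suffices (Theorem \ref{product}). That identity contains both (\ref{knpv}) and Zhou's theorem.

For two components we evaluate $Z(m)$ in the whole missing range (Theorem \ref{two}). This decides the conjecture in the negative: (\ref{knpv}) holds if and only if $m\ge n-n_0$ or $bkmn_0=0$. For instance, if $n=3$, $a=0$ and $n_0=m=b=k=q=1$, then the constant term is $19$, whereas (\ref{knpv}) predicts $20$.

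The only evaluations that we take from the literature are (\ref{morris}) and the case $m=n$ of (\ref{knpv}). Several ideas, however, have earlier sources. The trace relation of Section \ref{s2} is a $q$-form of Aomoto's integration by parts. The passage between integer and generic parameters is in the spirit of \cite{GLXZ}. Our elements $K_m$ and $Y_m$ belong to the quantum $Q$-system of Di Francesco and Kedem \cite{DK2}, whose shuffle form is given in \cite[Section 6]{Tsymbaliuk}, and our tilings correspond to their hard particle expansions of conserved quantities \cite{DK1}. We prove the few facts needed about these elements. The independence of Verblunsky coefficients in circular ensembles \cite{KN,BNR} suggested that the constant term should factorize in the resulting coordinates.

Section \ref{s2} sets up the algebra, and Section \ref{s3} proves the product formula. The main results are formulated in Section \ref{s4}. The general formula is proved in Section \ref{s5}, and the last section treats two components.

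\section{On the shuffle algebra}
\label{s2}

We work over $\F=\Q(q,t,A,B)$ and write $\theta=qt$. By \emph{specialization} we mean the substitution $(t,A,B)=(q^k,q^a,q^b)$. An element of $\F$ that specializes to zero for all large $a,b,k$ is itself zero; we refer to this fact as \emph{density}.

Let $\Sh_n$ be the space of symmetric Laurent polynomials in $x_1,\dots,x_n$ over $\F$. The \emph{shuffle product} of $F\in\Sh_m$ and $G\in\Sh_{n-m}$ is
\[
FG=\sum_{J\subseteq\{1,\dots,n\},\ |J|=m}F(x_J)\cdot G(x_{J^c})\cdot\prod_{i\in J,\,j\notin J}\frac{x_i-tx_j}{x_i-x_j}.
\]
It lies in $\Sh_n$, because multiplying it by the Vandermonde determinant gives an antisymmetric Laurent polynomial. This product makes $\Sh=\bigoplus_{n\ge0}\Sh_n$ an associative algebra. Juxtaposition of elements of $\Sh$ always means the shuffle product, and a dot marks the ordinary one. For any Laurent polynomial $f(x)$, the maps
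\[
F\mapsto F\{f\}=F\cdot f(x_1)\cdots f(x_n),\qquad F\mapsto\sigma F=F(tx_1,\dots,tx_n)
\]
are algebra endomorphisms. For an interval $I$ of integers, $\Sh[I]$ denotes the set of elements in which all exponents belong to $I$.

Let $u_r=x_1^r\in\Sh_1$. For $\eta\in\Z^n$ put
\[
u_\eta=u_{\eta_1}\cdots u_{\eta_n}=\sum_{\pi\in\Symm_n}\pi\Bigg(x^\eta\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigg),
\]
and let $\inv(\eta)$ be the number of pairs $i<j$ with $\eta_i<\eta_j$. The first part of the next lemma is the familiar triangularity of Hall--Littlewood polynomials \cite[Chapter III]{Macdonald}.

\begin{lemma}
Let $\lambda$ be the weakly decreasing rearrangement of $\eta$, and let $m_r$ be the multiplicity of $r$ in $\eta$. Then $u_\eta$ equals $t^{\inv(\eta)}\prod_r[m_r]_t!$ times the monomial symmetric polynomial of $\lambda$, plus terms that are lower in the dominance order. Consequently:
\begin{enumerate}
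\item[(i)] the $u_\lambda$, with $\lambda$ weakly decreasing and with entries in $I$, form a basis of $\Sh[I]$, which is a subalgebra;
\item[(ii)] $u_\eta-t^{\inv(\eta)}u_\lambda$ is a combination of basis elements $u_\mu$ with $\mu<\lambda$;
\item[(iii)] $\Sh$ is contained in a skew field.
\end{enumerate}
\label{triangular}
\end{lemma}

\begin{proof}
Expand every summand of $u_\eta$ in the region $|x_1|\gg\dots\gg|x_n|$. The fraction of the pair $i<j$ begins with $t$ if $\pi$ inverts this pair, and with $1$ otherwise. Its further terms lower the exponent vector in the dominance order. So all exponent vectors are dominated by $\lambda$, and the coefficient of $x^\lambda$ counts, by inversions, the permutations that sort $\eta$. This gives the first assertion, and (i) and (ii) follow.

Order the basis first by length and then lexicographically. By (ii), the leading index of a product is obtained by merging the leading indices of the factors. Thus $\Sh$ has no zero divisors. Let $F,G$ be nonzero elements of $\bigoplus_{i\le h}\Sh_i[I]$ with $I$ finite. If $F\Sh\cap G\Sh=0$, then $\delta(n)=\dim\bigoplus_{i\le n}\Sh_i[I]$ satisfies $\delta(n+h)\ge2\delta(n)$. This is impossible, as $\delta$ grows polynomially. Hence Ore's condition holds, which proves (iii).
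\end{proof}

The following elements of $\Sh_m$ will represent a component of size $m$:
\[
K_m=\prod_{1\le i\ne j\le m}\Big(1-\frac{tx_i}{x_j}\Big),\qquad Y_m=K_m\{x\},\qquad E_{m,r}=K_m\cdot e_r(x_1,\dots,x_m),
\]
where $e_r$ is the elementary symmetric polynomial. Note that $K_0=Y_0=1$, $K_1=u_0$ and $Y_1=u_1$. The exponents in $K_m$ lie between $1-m$ and $m-1$, and $\sigma K_m=K_m$.

\begin{lemma}
If $F\in\Sh[-m,m]$, then $K_mF=(\sigma F)K_m$. In particular, the $K_m$ commute with each other.
\label{normal}
\end{lemma}

\begin{proof}
By Lemma \ref{triangular}(i) it is enough to take $F=u_r$ with $|r|\le m$. The definition of the product gives
\[
K_mu_r=Y_{m+1}\cdot\sum_{j=1}^{m+1}\frac{x_j^{r+m-1}}{\prod_{i\ne j}(x_j-tx_i)(x_i-x_j)},\qquad
u_rK_m=Y_{m+1}\cdot\sum_{j=1}^{m+1}\frac{x_j^{r+m-1}}{\prod_{i\ne j}(x_i-tx_j)(x_j-x_i)}.
\]
With $R(y)=y^{r+m}/\prod_{i=1}^{m+1}(y-tx_i)(x_i-y)$, this means that
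\[
t^ru_rK_m-K_mu_r=(1-t)Y_{m+1}\cdot\sum_{j=1}^{m+1}\Big(\Res_{y=x_j}R+\Res_{y=tx_j}R\Big).
\]
Since $|r|\le m$, the function $R$ is regular at $0$ and is $O(y^{-2})$ at infinity. So the residues add up to zero.
\end{proof}

\subsection{Constant terms as traces}

Let $\psi(x)=(qx)_a(1/x)_b$. On the specialized algebra define
\[
L(F)=\frac1{n!}\CT\Bigg[F\cdot\prod_{i=1}^n\psi(x_i)\prod_{i\ne j}\Big(\frac{x_i}{x_j}\Big)_k\Bigg]\qquad(F\in\Sh_n).
\]
For a Laurent polynomial $f$ in $m$ variables, put
\[
\widehat f=K_m\cdot\sum_{\pi\in\Symm_m}\pi\Bigg(f\prod_{i<j}\frac{x_i-\theta x_j}{x_i-x_j}\Bigg)\in\Sh_m.
\]
By Lemma \ref{triangular} with $\theta$ in place of $t$, a symmetric $f$ satisfies $\widehat f=[m]_\theta!\,K_m\cdot f$.

\begin{lemma}
If $f_s$ is a Laurent polynomial in the variables of $J_s$ for $1\le s\le p$, then
$\CT[f_1\cdots f_p\,\Fo_{\bn}]=L(\widehat f_1\cdots\widehat f_p)$.
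\label{symm}
\end{lemma}

\begin{proof}
Divide the factor of $\D_{\bn}$ that belongs to a pair $i<j$ by $(x_i/x_j)_k(x_j/x_i)_k$. The quotient is $(x_i-tx_j)/(x_i-x_j)$ if $i$ and $j$ lie in different components. Otherwise it is
\[
\Big(1-\frac{tx_i}{x_j}\Big)\Big(1-\frac{tx_j}{x_i}\Big)\frac{x_i-\theta x_j}{x_i-x_j}.
\]
Now average $f_1\cdots f_p\,\Fo_{\bn}$ over $\Symm_n$, summing first over $\Symm_{n_1}\times\dots\times\Symm_{n_p}$ and then over its cosets.
\end{proof}

In particular, $L(u_0^n)=M(n;a,b,k)$. The next observation is checked one pair of variables at a time.

\begin{claim}
Let $h=n_1+\dots+n_s$ and $\bn'=(n_{s+1},\dots,n_p,n_1,\dots,n_s)$. Then
\[
\D_{\bn}(qx_{n-h+1},\dots,qx_n,x_1,\dots,x_{n-h})=\D_{\bn'}(x_1,\dots,x_n).
\]
Thus, inside a constant term, the first $s$ components may be moved to the end, provided that each factor $g(x_i)$ attached to one of their variables is replaced by $g(qx_i)$. \qed
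\label{rotate}
\end{claim}

Let $I$ be an interval that contains $0$, possibly $I=\Z$. We call a linear functional $\varphi$ on $\Sh_n[I]$ a \emph{trace with parameters $(q,A,B)$} if
\begin{equation}
\varphi\big((Bu_r-u_{r+1})F\big)=q^r\varphi\big(F(u_r-qAu_{r+1})\big)
\label{trace}
\end{equation}
whenever $r,r+1\in I$ and $F\in\Sh_{n-1}[I]$. Let $\R$ be the ring obtained from $\Q[q^{\pm1},t,A,B]$ by inverting all $[j]_t!$, $1-Aq^it^j$ and $1-Bq^it^j$ with $i\ge1$, $j\ge0$. Every specialization with $a,b,k\ge0$ is defined on $\R$.

\begin{lemma}
A trace on $\Sh_n[I]$ is determined by its value at $u_0^n$. There is a linear functional $\tau$ on $\Sh$ that is a trace on each $\Sh_n$ and satisfies $\tau(u_0^n)=1$. If $F\in\Sh_n$ has coefficients in $\R$, then $\tau(F)$ lies in $\R$ and specializes to $L(F)/M(n;a,b,k)$.
\label{unique}
\end{lemma}

\begin{proof}
We compute $\varphi(u_\lambda)$ by induction on $\sum\lambda_i^2$. This sum decreases when $\lambda$ is lowered in the dominance order. If $\lambda_1>0$, use (\ref{trace}) with $r=\lambda_1-1$ and $F=u_{\lambda_2}\cdots u_{\lambda_n}$. By Lemma \ref{triangular}(ii) it expresses $(1-Aq^{r+1}t^j)\varphi(u_\lambda)$, for some $j\ge0$, through earlier values. If $\lambda_1\le0$ and $\lambda_n<0$, take $r=\lambda_n$ and $F=u_{\lambda_1}\cdots u_{\lambda_{n-1}}$; the coefficient of $\varphi(u_\lambda)$ is then $Bt^j-q^r$. Both coefficients are units of $\R$. This proves uniqueness, also after specialization.

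The function $g(x)=x^r(q^b-x)\psi(x)$ satisfies $g(qx)=q^rx^r(1-q^{a+1}x)\psi(x)$. Apply Lemma \ref{symm} and Claim \ref{rotate} with $\bn=(1^n)$ and $h=1$. They show that $L$ satisfies the specialization of (\ref{trace}) for every $F=u_\eta$, hence for every $F$.

Define $\tau$ by the above recursion, starting from $\tau(u_0^n)=1$. Its values on the basis lie in $\R$ and specialize to those of $L/M(n;a,b,k)$. By density, $\tau$ satisfies all the relations (\ref{trace}).
\end{proof}

We also need traces with parameters $(qt,A,B)$, $(qt,A/t,B)$ and $(qt,A,B/t)$. Each of these triples is the image of $(q,A,B)$ under an automorphism of $\F$ that fixes $t$. So the existence and uniqueness statements apply to them as well. We indicate such parameters by subscripts on $\tau$.

\section{A multicomponent product formula}
\label{s3}

For weakly increasing integer sequences $\alpha,\beta,\gamma,\nu$ indexed by $0,\dots,n-1$, define
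\[
\Pi(\alpha,\beta,\gamma,\nu)=\prod_{j=0}^{n-1}\frac{(q)_{a+b+kj+\gamma_j}(q)_{k+kj+\nu_j}}{(q)_{a+kj+\alpha_j}(q)_{b+kj+\beta_j}(q)_k}.
\]
All entries will be nonnegative, except that $\beta$ may contain $-1$; we use the convention $1/(q)_{-1}=0$. The \emph{levels} of the component $J_s$ are the numbers $0,1,\dots,n_s-1$.

\begin{theorem}
Let $l+m\le n$, and suppose that both $\{1,\dots,l\}$ and $\{n-m+1,\dots,n\}$ are unions of components. Let $\nu$ list the levels of all components in weakly increasing order. Obtain $\alpha$, $\beta$ and $\gamma$ in the same way after adding $1$ to the levels of the components among, respectively, the last $m$ variables, the first $l$ variables, and both. Then for all nonnegative integers $a,b,k$, with $\theta=q^{k+1}$,
\[
\CT\Bigg[\prod_{i\le l}\Big(1-\frac{q^b}{x_i}\Big)\prod_{i>n-m}(1-q^{a+1}x_i)\,\Fo_{\bn}\Bigg]
=\prod_{s=1}^p[n_s]_\theta!\times\Pi(\alpha,\beta,\gamma,\nu).
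\]
\label{product}
\end{theorem}

For $\bn=(1^{n_0},n-n_0)$ and $l=0$ this is (\ref{knpv}) with $m\ge n-n_0$. For $l=m=0$ it is a closed form of the recursion in \cite{Zhou}. For $\bn=(1^n)$ it is Kadell's $q$-Aomoto identity.

The proof rests on the fact that a largest component can be removed at the cost of replacing $q$ by $qt$. The same pair of parameters $(qt,t)$ occurs in the theory of Macdonald polynomials with prescribed symmetry \cite{BDF,HJZ}. Put $K_h^+=K_h\{1-qAx\}$ and $K_h^-=K_h\{1-B/x\}$.

\begin{lemma}
Fix $1\le h\le n$. There are $\kappa_0,\kappa_+,\kappa_-\in\F$ such that for all $F\in\Sh_{n-h}[-h,h]$,
\[
\tau(FK_h)=\kappa_0\,\tau_{qt,A,B}(F),\qquad
\tau(FK_h^+)=\kappa_+\,\tau_{qt,A/t,B}(F),\qquad
\tau(K_h^-F)=\kappa_-\,\tau_{qt,A,B/t}(\sigma F).
\]
\label{shift}
\end{lemma}

\begin{proof}
Let $r,r+1\in[-h,h]$. Lemma \ref{normal} and its images under the endomorphisms $\{1-qAx\}$ and $\{1-B/x\}$ give
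\begin{align*}
K_h(u_r-qAu_{r+1})&=t^r(u_r-qtAu_{r+1})K_h,\\
K_h^+(u_r-qAu_{r+1})&=t^r(u_r-qAu_{r+1})K_h^+,\\
K_h^-(Bu_r-u_{r+1})&=t^{r+1}(Bu_r-u_{r+1})K_h^-.
\end{align*}
Together with (\ref{trace}), the first two identities show that $F\mapsto\tau(FK_h)$ and $F\mapsto\tau(FK_h^+)$ are traces on $\Sh_{n-h}[-h,h]$, with parameters $(qt,A,B)$ and $(qt,A/t,B)$. For $\varphi(F)=\tau(K_h^-\,\sigma^{-1}F)$, the third gives
\begin{align*}
\varphi\big((Bt^{-1}u_r-u_{r+1})G\big)&=\tau\big((Bu_r-u_{r+1})K_h^-\,\sigma^{-1}G\big)\\
&=q^r\tau\big(K_h^-(\sigma^{-1}G)(u_r-qAu_{r+1})\big)=(qt)^r\varphi\big(G(u_r-qtAu_{r+1})\big).
\end{align*}
So $\varphi$ is a trace with parameters $(qt,A,B/t)$. The assertions now follow from the uniqueness in Lemma \ref{unique}.
\end{proof}

We need a version of $\Pi$ over $\F$. Extend $(\xi;t)_r$ to negative $r$ by $(\xi;t)_{r}=1/(\xi t^{r};t)_{-r}$. For an integer sequence $N=(N_1,N_2,\dots)$ that equals $n$ from some point on, set
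\[
\Phi(\xi;N)=\prod_{i\ge1}\frac{(\xi q^i;t)_n}{(\xi q^i;t)_{N_i}}.
\]
For a weakly increasing $\nu$, let $N_i(\nu)$ be the number of its entries smaller than $i$. Then $\nu_j\ge i$ exactly when $j\ge N_i(\nu)$. Comparing factors, we see that $\Pi(\alpha,\beta,\gamma,\nu)/M(n;a,b,k)$ is the specialization of
\begin{equation}
(B;t)_{N_0(\beta)}\,\frac{\Phi(AB;N(\gamma))\,\Phi(t;N(\nu))}{\Phi(A;N(\alpha))\,\Phi(B;N(\beta))}\in\R.
\label{generic}
\end{equation}

\bigskip
\noindent{\em Proof of Theorem \ref{product}.}
Let $X=X_-X_0X_+\in\Sh_n$, where $X_-$ is the product of the $K_{n_s}^-$ over the components among the first $l$ variables, $X_+$ is the product of the $K_{n_s}^+$ over those among the last $m$, and $X_0$ is the product of the $K_{n_s}$ over the rest. Factors of the same type commute by Lemma \ref{normal}. Denote (\ref{generic}) by $\Theta(X)$. By Lemmas \ref{symm} and \ref{unique} it is enough to prove $\tau(X)=\Theta(X)$. We use induction on $n$, the case $n=0$ being trivial.

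Choose a component of maximal size $h$. The factors of all other components lie in $\Sh[-h,h]$. If the chosen factor is $K_h^+$, move it to the right end of $X$; if it is $K_h^-$, move it to the left end. If it is $K_h$, move it to the right end by Lemma \ref{normal}, which replaces $X_+$ by $\sigma X_+$. In each case Lemma \ref{shift} gives
\[
\tau(X)=\kappa\,\tau'(X').
\]
Here $\tau'$ is the trace with the new parameters named in that lemma, and $X'$ is the product attached to the remaining components for these parameters. The constant $\kappa$ depends only on $n$, $h$ and the type of the chosen component.

Now let $N$ be one of the four sequences $N(\cdot)$ in (\ref{generic}), and let $N'$ be its counterpart for $X'$. For $i>h$ we have $N_i=n$ and $N_i'=n-h$. For $i\le h$ we have $N_i=N_i'+i-\varepsilon$, where $\varepsilon=1$ if the levels of the chosen component were raised in this sequence, and $\varepsilon=0$ otherwise. Since
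\[
(\xi q^i;t)_{N_i'+i-\varepsilon}=(\xi q^i;t)_{i-\varepsilon}\,\big(\xi t^{-\varepsilon}(qt)^i;t\big)_{N_i'},
\]
we obtain $\Theta(X)=\kappa'\,\Theta'(X')$, with the same new parameters in $\Theta'$. The nonzero constant $\kappa'$ again depends only on $n$, $h$ and the type.

By induction, $\tau'(X')=\Theta'(X')\ne0$. So $\tau(X)/\Theta(X)=\kappa/\kappa'$ does not depend on the remaining components. To find its value we may replace them by $n-h$ components of size one, of the same type as the chosen one. The theorem then becomes the Baker--Forrester identity with parameters $(a,b)$, $(a+1,b)$ or $(a,b+1)$. For large $a,b,k$ this is the case $m=n$ of (\ref{knpv}), and density gives $\kappa/\kappa'=1$.
\qed

\section{Interlude}
\label{s4}

We can now formulate the main result. To the component $J_s$ attach a row of $n_s$ cells, numbered by its levels $0,1,\dots,n_s-1$. A \emph{tiling} $T$ covers each of the $p$ rows with white squares, black squares and dominoes. A square on cell $i$ produces one \emph{token} of its own colour, on level $i$. A domino on the cells $i-1,i$ produces one white and one black token, both on level $i$. Thus there are $n$ tokens in all.

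Let $\nu(T)$ list their levels in weakly increasing order. Let $\nu^+(T)$ and $\nu^-(T)$ be the corresponding lists after every black token has been moved one level up, respectively down. Write $\delta(T)$ for the number of dominoes and $r_s(T)$ for the number of black tokens in row $s$. Let $\iota(T)$ be the number of pairs formed by a white token and a black token on the same level, the white one lying in an earlier row. Finally, if $J_s=\{j+1,\dots,j+n_s\}$, put
\[
W_s(r)=[r]_\theta!\,[n_s-r]_\theta!\;\theta^{-\binom r2}\,e_r\big(z_{j+1},\theta z_{j+2},\dots,\theta^{n_s-1}z_{j+n_s}\big).
\]

\begin{theorem}
Let $a,b,k$ be nonnegative integers and $\theta=q^{k+1}$. For every $\bn$ and all $z_1,\dots,z_n$,
\[
\CT\Bigg[\prod_{i=1}^n(1-z_ix_i)\,\Fo_{\bn}\Bigg]
=\sum_T(-1)^{\delta(T)}q^{k\,\iota(T)}\prod_{s=1}^pW_s\big(r_s(T)\big)\times
\Pi\big(\nu^+(T),\nu^-(T),\nu(T),\nu(T)\big).
\]
In particular, $z_i=q^{a+1}\chi(i\in S)$ gives the constant term with Aomoto factors on an arbitrary set $S\subseteq\{1,\dots,n\}$.
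\label{main}
\end{theorem}

For this choice of the $z_i$, only tilings with $r_s(T)\le|S\cap J_s|$ for all $s$ contribute.

\begin{example}
\rm Take $\bn=(1,2)$, $S=\{3\}$, $a=0$, $b=k=1$ and $q=1$. The first row must be white, and $W_2(0)=2$, $W_2(1)=1$. The second row is all white, or has one black square on cell $0$ or on cell $1$, or is a domino. The values of $\Pi$ are $8,4,8,9$, so the constant term is $2\cdot8+4+8-9=19$. As a check, homogeneity shows that it equals
$\CT[(2+x_3/x_1+x_3/x_2)\D_{\bn}]=32-4-9$.
\end{example}

For two components the sum over tilings can be carried out. Below, $\qbin{h}{r}_\theta=[h]_\theta!/([r]_\theta!\,[h-r]_\theta!)$, and $Z(0)$ is the product given by (\ref{knpv}) with $m=0$, according to Theorem \ref{product}.

\begin{theorem}
Let $h=n-n_0$ and $0\le m\le h$. With $\theta=q^{k+1}$, $\omega=q^{kn_0}$, $B=q^b$ and $C=q^{a+1}$,
\[
\frac{Z(m)}{Z(0)}=\sum_{r=0}^m(C\theta^{h-m})^r\,\frac{\qbin{m}{r}_\theta}{\qbin{h}{r}_\theta}
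\sum_{i+j=r}B^i\frac{(1/B;\theta)_i(\omega;\theta)_i}{(\theta;\theta)_i(C\omega;\theta)_i}\cdot
\frac{(B;\theta)_j(\omega\theta^{h-j+1};\theta)_j}{(\theta;\theta)_j(C\omega\theta^{h-j};\theta)_j}.
\]
\label{two}
\end{theorem}

\begin{corollary}
Formula (\ref{knpv}) holds as an identity in $q$ if and only if $m\ge n-n_0$ or $bkmn_0=0$.
\label{false}
\end{corollary}

\section{Proof of the tiling formula}
\label{s5}

Theorem \ref{product} determines $\tau$ on products of the elements $K_m$ and $Y_m$. We first show that all of $\Sh$ consists of Laurent polynomials in these elements. We then show that the formula for $\tau$ survives the passage to negative exponents.

\subsection{The choice of coordinates}

By Lemma \ref{normal} and its image under $\{x\}$, the $K_m$ commute with each other, and so do the $Y_m$. Moreover,
\[
K_mY_l=t^{\min\{m,l\}}Y_lK_m.
\]
For $l\le m$ this is Lemma \ref{normal}. For $l\ge m$, apply $\{x\}$ to the relation $K_lF=t^{-m}FK_l$ with $F=K_m\{1/x\}$.

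In the skew field of Lemma \ref{triangular}(iii), define
\[
v_i=K_i^{-1}K_{i+1},\qquad w_i=Y_i^{-1}Y_{i+1}\qquad(i\ge0).
\]
Then $v_iw_i=tw_iv_i$, and all other pairs of these elements commute. Let $\To$ be the span of the monomials $w^dv^c=\prod_iw_i^{d_i}\prod_iv_i^{c_i}$, where $c,d$ are finitely supported integer sequences. It is an algebra, a so-called quantum torus. Call a monomial \emph{dominant} if $c$ and $d$ are weakly decreasing. The dominant monomials are precisely the products $Y_{m_1}\cdots Y_{m_s}K_{m_{s+1}}\cdots K_{m_p}$.

The leading indices of $K_m$ and $Y_m$ are $(m-1,m-3,\dots,1-m)$ and $(m,m-2,\dots,2-m)$. So along the list $K_1,Y_1,K_2,Y_2,\dots$ each element introduces a new entry, namely $0,1,-1,2,\dots$ in turn. Hence different dominant monomials have different leading indices, and they are linearly independent. Any finite set of monomials can be made dominant, up to powers of $t$, by multiplying it by one suitable monomial. Therefore the $w^dv^c$ form a basis of $\To$.

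\subsection{The combinatorics}

Let $z$ be a central variable, and put $\K_m(z)=\sum_{r=0}^mE_{m,r}z^r$.

\begin{lemma}
We have $\K_0=1$, $\K_1=v_0+zw_0$, and
\begin{equation}
\K_{m+1}=(v_m+zw_m)\K_m-zw_mv_m\K_{m-1}\qquad(m\ge1).
\label{recurrence}
\end{equation}
Furthermore, $\Sh\subseteq\To$.
\label{tiles}
\end{lemma}

\begin{proof}
The definition of the shuffle product gives
\[
\sum_{r=0}^m(-t)^rE_{m,r}u_{s-r}=K_{m+1}\cdot\sum_{j=1}^{m+1}x_j^s\prod_{i\ne j}\frac{x_i}{x_i-x_j}.
\]
The last sum is the value at $0$ of the polynomial of degree at most $m$ that agrees with $y^s$ at $x_1,\dots,x_{m+1}$. Consequently,
\begin{equation}
\sum_{r=0}^m(-t)^rE_{m,r}u_{s-r}=
\begin{cases}
K_{m+1}&\text{if }s=0,\\
0&\text{if }1\le s\le m,\\
(-1)^mY_{m+1}&\text{if }s=m+1.
\end{cases}
\label{orth}
\end{equation}
These are orthogonality relations, and we derive the recurrence from them in the usual way.

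For a polynomial $P=\sum p_rz^r$ over the skew field, let $\langle P\rangle_s=\sum p_ru_{s-r}$. This is left linear in $P$, and $\langle zP\rangle_s=\langle P\rangle_{s-1}$. The polynomial $P_m=K_m^{-1}\K_m(-tz)$ has degree $m$ and constant term $1$. By (\ref{orth}),
\[
\langle P_m\rangle_0=v_m,\qquad\langle P_m\rangle_s=0\quad(1\le s\le m),\qquad\langle P_m\rangle_{m+1}=(-1)^mK_m^{-1}Y_{m+1}.
\]
For $m\ge1$ consider
\[
Q=P_{m+1}-(1-zw_mv_m^{-1})P_m-zv_{m-1}^{-1}w_mP_{m-1}.
\]
For $2\le s\le m$ every term of $\langle Q\rangle_s$ vanishes. In addition,
\[
\langle Q\rangle_1=w_m-v_{m-1}^{-1}w_mv_{m-1}=0,\qquad
\langle Q\rangle_{m+1}=(-1)^{m+1}\big(K_m^{-1}Y_{m+1}-v_{m-1}^{-1}w_mK_{m-1}^{-1}Y_m\big)=0.
\]
As $Q$ has no constant term, we can write $Q=z\sum_{j=0}^mp_jP_j$. Suppose that $j$ is the least index with $p_j\ne0$. If $j<m$, then $\langle Q\rangle_{j+2}=p_j\langle P_j\rangle_{j+1}\ne0$. If $j=m$, then $\langle Q\rangle_1=p_mv_m\ne0$. Both are impossible, so $Q=0$. Multiply this equation on the left by $K_{m+1}=v_0\cdots v_m$ and replace $-tz$ by $z$. The result is (\ref{recurrence}).

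It follows that all $E_{m,r}$ lie in $\To$. Since $E_{m,m}=Y_m$ and $E_{m,0}=K_m$ are invertible in $\To$, the cases $s=0$ and $s=m+1$ of (\ref{orth}) show inductively that $u_{-m}$ and $u_{m+1}$ lie in $\To$. The $u_r$ generate $\Sh$.
\end{proof}

In (\ref{recurrence}), $\K_m$ and $\K_{m-1}$ involve only indices smaller than $m$. Unfolding the recurrence therefore gives
\begin{equation}
E_{m,r}=\sum_T(-1)^{\delta(T)}w^{d(T)}v^{c(T)}.
\label{row}
\end{equation}
Here $T$ runs over the tilings of a single row of length $m$ with $r$ black tokens, and $c_i(T)$ and $d_i(T)$ count the white and the black tokens on level $i$.

\subsection{A continuation argument}

Given finitely supported integer sequences $c,d$, put $|d|=\sum_i d_i$, and for $i\ge1$ let
\[
N_i=\sum_{j<i}(c_j+d_j),\qquad N_i^+=N_i-d_{i-1},\qquad N_i^-=N_i+d_i.
\]
Define a linear functional $\Lambda$ on $\To$ by
\begin{equation}
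\Lambda(w^dv^c)=(-1)^{|d|}(B;t)_{d_0}\,\frac{\Phi(AB;N)\,\Phi(t;N)}{\Phi(A;N^+)\,\Phi(B;N^-)}.
\label{Lambda}
\end{equation}
This is a nonzero element of $\F$ for all $c,d$. If $c,d\ge0$, think of $c_i$ white and $d_i$ black tokens on level $i$, with $n$ tokens in all, and form $\nu,\nu^+,\nu^-$ as in Section \ref{s4}. Then $N=N(\nu)$, $N^\pm=N(\nu^\pm)$ and $d_0=N_0(\nu^-)$. By (\ref{generic}),
\begin{equation}
\Lambda(w^dv^c)\quad\text{specializes to}\quad(-1)^{|d|}\,\Pi(\nu^+,\nu^-,\nu,\nu)/M(n;a,b,k).
\label{special}
\end{equation}

\begin{lemma}
On dominant monomials, $\Lambda$ agrees with $\tau$.
\label{dominant}
\end{lemma}

\begin{proof}
Let $w^dv^c=Y_{n_1}\cdots Y_{n_s}K_{n_{s+1}}\cdots K_{n_p}$, so that $|d|=n_1+\dots+n_s$. By Lemma \ref{symm},
\[
\prod_{i=1}^p[n_i]_\theta!\times L(w^dv^c)=\CT[x_1\cdots x_{|d|}\,\Fo_{\bn}].
\]
For $b\ge1$ the function $g(x)=x\psi(x)$ satisfies $g(qx)=-(qx)_{a+1}(1/x)_{b-1}$. By Claim \ref{rotate}, the right-hand side is therefore $(-1)^{|d|}$ times the constant term in Theorem \ref{product}, taken with $b-1$ in place of $b$, $m=|d|$ and $l=n-|d|$. The sequences in that theorem are $\alpha=\nu^+$, $\beta=\nu^-+1$ and $\gamma=\nu+1$. Returning from $b-1$ to $b$, we get $L(w^dv^c)=(-1)^{|d|}\Pi(\nu^+,\nu^-,\nu,\nu)$. Now use (\ref{special}) and density.
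\end{proof}

\begin{theorem}
The functionals $\Lambda$ and $\tau$ agree on all of $\Sh$.
\label{torus}
\end{theorem}

\begin{proof}
We have $\Lambda(u_0^n)=\Lambda(v_0^n)=1$. By Lemma \ref{unique} it is enough to show that $\Lambda$ satisfies (\ref{trace}). We prove this for every monomial $F=w^dv^c$ of $\To$.

Fix $r$. By Lemma \ref{tiles}, $u_r$ and $u_{r+1}$ are finite combinations of monomials $w^{d'}v^{c'}$. Choose $h$ so large that these involve only indices below $h$, and let $c,d$ be arbitrary integer sequences supported below $h$. Put
\[
\Delta(c,d)=\frac{\Lambda\big((Bu_r-u_{r+1})F\big)-q^r\Lambda\big(F(u_r-qAu_{r+1})\big)}{\Lambda(F)}.
\]
This is a fixed finite linear combination of terms
\[
t^{e}\,\Lambda(w^{d+d'}v^{c+c'})/\Lambda(w^dv^c),
\]
where $e=\sum_i c_i'd_i$ or $e=\sum_i c_id_i'$. In (\ref{Lambda}), only the factors of $\Phi$ with $i\le h$ can differ from $1$. By the identity $(\xi;t)_{j+j'}/(\xi;t)_j=(\xi t^j;t)_{j'}$, each quotient above is, up to a constant sign, a fixed product of factors $(1-\xi t^{f})^{\pm1}$. Here $f$ is an affine function of $(c,d)$ with integer coefficients, and $\xi$ is one of $B,Aq^i,Bq^i,ABq^i,tq^i$ with $1\le i\le h$. No such factor vanishes at an integer point.

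Use the $2h$ gaps $c_i-c_{i+1}$ and $d_i-d_{i+1}$, $0\le i<h$, as coordinates on the lattice of pairs $(c,d)$. We have shown that $\Delta$ is a rational function over $\F$ of the corresponding powers of $t$, with a denominator that vanishes at no lattice point.

If all gaps are large enough, then $F$ and all the monomials $w^{d+d'}v^{c+c'}$ are dominant. In that case $F\in\Sh$, and Lemma \ref{dominant} allows us to replace $\Lambda$ by $\tau$ in the numerator of $\Delta$. Hence $\Delta(c,d)=0$. Since $t$ is not a root of unity, our rational function vanishes on a Cartesian product of infinite sets. So it is zero, and $\Delta(c,d)=0$ at every lattice point. As $h$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\subsection{The computation}

Let $J$ be an $r$-element subset of $\{1,\dots,m\}$. Its indicator vector $\eta$ has $\inv(\eta)=\sum_{j\in J}(j-1)-\binom r2$, and the vector $(1^r,0^{m-r})$ is minimal in the dominance order. So Lemma \ref{triangular}, with $\theta$ in place of $t$, gives
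\[
\widehat{x^\eta}=\theta^{\inv(\eta)}[r]_\theta!\,[m-r]_\theta!\,E_{m,r}.
\]
Therefore $f_s=\prod_{i\in J_s}(1-z_ix_i)$ satisfies $\widehat f_s=\sum_r(-1)^rW_s(r)E_{n_s,r}$. By Lemma \ref{symm}, the constant term in Theorem \ref{main} equals
\[
\sum_{r_1,\dots,r_p}(-1)^{r_1+\dots+r_p}\prod_{s=1}^pW_s(r_s)\times L(E_{n_1,r_1}\cdots E_{n_p,r_p}).
\]
Expand each factor $E_{n_s,r_s}$ by (\ref{row}) and move all the $w_i$ to the left. Each passage of a $w_i$ across a $v_i$ from an earlier row produces a factor $t$. Theorem \ref{torus} thus yields
\[
\tau(E_{n_1,r_1}\cdots E_{n_p,r_p})=\sum_T(-1)^{\delta(T)}t^{\iota(T)}\Lambda\big(w^{d(T)}v^{c(T)}\big),
\]
where $T$ runs over the tilings with $r_s(T)=r_s$ for all $s$, and $c(T),d(T)$ now count the tokens of all rows. These exponents are nonnegative, so every term lies in $\R$ and may be specialized. The sign $(-1)^{|d|}$ in (\ref{special}) cancels $(-1)^{r_1+\dots+r_p}$, and Theorem \ref{main} follows. \qed

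\bigskip
\noindent{\em Remark.}
Theorem \ref{torus} applies to any inserted Laurent polynomial. Together with (\ref{orth}) it expresses every coefficient of $\Fo_{\bn}$, divided by $M(n;a,b,k)$, as the specialization of a finite combination of the products (\ref{Lambda}). We have made this explicit only for insertions of the form $\prod_i(1-z_ix_i)$. In particular, we do not recover here the closed forms with symmetric functions obtained in \cite{XZ,HJZ}.

\section{On a conjecture of K\'arolyi, Nagy, Petrov and Volkov}
\label{s6}

In this section $\theta,\omega,B,C$ are as in Theorem \ref{two}. With a single tiled row, the sum in Theorem \ref{main} obeys a three-term recurrence. We solve it by a product of two hypergeometric series, as one does for associated orthogonal polynomials; compare \cite{Wimp}.

\bigskip
\noindent{\em Proof of Theorem \ref{two}.}
We may assume $h\ge1$. Apply Theorem \ref{main} with $\bn=(1^{n_0},h)$ and $z_i=C\chi(i>n-m)$. The first $n_0$ rows must be white. For the last row, the $q$-binomial theorem gives
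\[
\frac{W_p(r)}{W_p(0)}=(C\theta^{h-m})^r\,\qbin{m}{r}_\theta\Big/\qbin{h}{r}_\theta .
\]
Compare the remaining part of each summand with that of the white tiling, for which $N_i=n_0+i$ when $1\le i\le h$. A black square on cell $i$ lowers $N^+_{i+1}$ by one and raises $N_i^-$ by one if $i\ge1$. If $i=0$, it lowers $N_1^+$ by one and contributes $(1-B)q^{k\iota}=(1-B)\omega$. A domino on the cells $i-1,i$ lowers each of $N_i$, $N_i^+$ and $N_{i+1}^+$ by one. Different tiles affect different entries. By (\ref{Lambda}) and (\ref{special}), a black square on cell $i$ thus has weight $\mu_i$, and a domino on $i-1,i$ has weight $-\lambda_i$, where
\[
\mu_0=\frac{\omega(1-B)}{1-C\omega},\qquad
\mu_i=\frac{1-B\omega\theta^i}{1-C\omega\theta^i},\qquad
\lambda_i=\frac{(1-BC\omega\theta^{i-1})(1-\omega\theta^i)}{(1-C\omega\theta^{i-1})(1-C\omega\theta^i)}\qquad(i\ge1).
\]
Let $g_{h,r}$ be the total weight of the tilings of a row of length $h$ with $r$ black tokens. Then $g_{h,0}=1$, $g_{h,h}=\mu_0\cdots\mu_{h-1}$, and
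\begin{equation}
g_{h+1,r}=g_{h,r}+\mu_hg_{h,r-1}-\lambda_hg_{h-1,r-1}\qquad(1\le r\le h).
\label{g}
\end{equation}
These conditions determine all $g_{h,r}$. It remains to verify them for the inner sum in the theorem, and for this we treat $\theta,\omega,B,C$ as indeterminates. The condition for $r=0$ is clear.

The first factor of the inner summand does not depend on $h$. So (\ref{g}) follows once we show that the second factor, say $U_{h,j}$, satisfies
\[
U_{h+1,j}-U_{h,j}=\mu_hU_{h,j-1}-\lambda_hU_{h-1,j-1}\qquad(1\le j\le h).
\]
Put $\xi=\omega\theta^h$ and $y=\xi\theta^{1-j}$, and divide by
$(B;\theta)_{j-1}(y\theta;\theta)_{j-1}\big/\big((\theta;\theta)_{j-1}(Cy/\theta;\theta)_{j+1}\big)$.
The required identity becomes
\[
\frac{1-B\theta^{j-1}}{1-\theta^j}\Big((1-\xi\theta)(1-Cy/\theta)-(1-y)(1-C\xi)\Big)
=(1-B\xi)(1-Cy/\theta)-(1-BC\xi/\theta)(1-y).
\]
Both sides equal $(y-B\xi)(1-C/\theta)$.

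Finally let $r=h\ge1$. After multiplication by $(C\omega;\theta)_h/(\omega;\theta)_{h+1}$, the condition reads
\[
\sum_{i=0}^h\frac{B^i(1/B;\theta)_i(B;\theta)_{h-i}}{(\theta;\theta)_i(\theta;\theta)_{h-i}}\cdot\frac1{1-\omega\theta^i}
=\frac{\omega(1-B)(B\omega\theta;\theta)_{h-1}}{(\omega;\theta)_{h+1}}.
\]
This is the partial fraction expansion of the right-hand side in $\omega$. Indeed, its numerator has degree $h$, and the coefficient of $1/(1-\omega\theta^i)$ is
\[
\frac{\theta^{-i}(1-B)(B\theta^{1-i};\theta)_{h-1}}{(\theta^{-i};\theta)_i(\theta;\theta)_{h-i}}
=\frac{B^i(1/B;\theta)_i(B;\theta)_{h-i}}{(\theta;\theta)_i(\theta;\theta)_{h-i}}.
\]
The proof is complete. \qed

\bigskip
\noindent{\em Proof of Corollary \ref{false}.}
For $m=0$ and for $m\ge h$, formula (\ref{knpv}) is a case of Theorem \ref{product}. Let $0<m<h$. Then (\ref{knpv}) asserts that $Z(m)/Z(0)$ equals
\begin{equation}
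\prod_{i=h-m}^{h-1}\frac{1-BC\omega\theta^i}{1-C\omega\theta^i}.
\label{predicted}
\end{equation}
If $b=0$, then both (\ref{predicted}) and the sum in Theorem \ref{two} equal $1$. For fixed $h$, both expressions depend on $n_0$ only through $\omega$. So the case $kn_0=0$ reduces to $n_0=0$, which is Theorem \ref{product} for $\bn=(1^n)$ with $k+1$ in place of $k$.

Now assume that $b,k,n_0\ge1$, so that $B,C,\omega,\theta$ are positive powers of $q$. Put $\rho=C^2\omega\theta^{h-m}$, and work in $\Z[[q]]$ modulo $q\rho$. The product (\ref{predicted}) is congruent to
\[
V=1+C\omega\theta^{h-m}(1-B)\frac{1-\theta^m}{1-\theta}.
\]

Each $g_{h,r}$ is a power series in $\theta,\omega,B,C$ with integer coefficients. Setting $\omega=0$ gives $\mu_0=0$ and $\mu_i=\lambda_i=1$ for $i\ge1$, and then (\ref{g}) gives $g_{h,r}=0$ for all $r\ge1$. So these $g_{h,r}$ are divisible by $\omega$. Hence the terms with $r\ge2$ in Theorem \ref{two} are divisible by $C^2\omega\theta^{2(h-m)}$, and therefore by $q\rho$. As $h\ge2$, we also have
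\[
g_{h,1}=\frac{1-B}{1-\theta}\left(\frac{1-\omega\theta^h}{1-C\omega\theta^{h-1}}-\frac{1-\omega}{1-C\omega}\right)
\equiv\omega(1-B)\frac{1-\theta^h}{1-\theta}-C\omega\pmod{qC\omega}.
\]
It follows that $Z(m)/Z(0)\equiv V-\rho\pmod{q\rho}$. Thus the two sides of (\ref{knpv}) differ in the coefficient of $q^{2a+2+kn_0+(k+1)(h-m)}$. \qed

\end{document}
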